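\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Osc}{\mathrm{Osc}}
\newcommand{\WC}{\mathrm{WC}}

\begin{document}

\title[Sharp isoperimetry for heavy tailed products]{Sharp isoperimetric inequalities for products of heavy tailed distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isoperimetric problem for products of probability measures with heavy tails. We show that weak Cheeger inequalities tensorize with best possible constants, for arbitrary and non identical factors. The loss at volume $t$ is a universal factor $K(t)=1-\frac{e^{\pi/4}}{\sqrt2}\,t+o(t)$. For Cauchy and sub-exponential laws, complements of cubes are therefore isoperimetric up to a factor $1+O(t)$, in every dimension. Next we identify the exact asymptotics of the isoperimetric profile in large dimension, uniformly in the volume. The limit depends only on the tail index. We conclude with a sharp concentration inequality.
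\end{abstract}

\maketitle

\section{Introduction, definitions and main results.}

Isoperimetric inequalities for product measures underlie much of the theory of concentration of measure. For many factors with exponential or lighter tails they are dimension free \cite{BH,BCR3,BBC}, and some sharp results are available when the tails are at least as light as the Gaussian ones \cite{Bob97,Yu1,Yu2}. For heavy tails the dimension necessarily enters, and the known estimates hold only up to constants. The aim of this paper is to find these constants.

Two families of measures on the line will serve as models: the Cauchy laws and the sub-exponential laws,
\begin{equation}\label{eq:models}
d\mu(x)=\frac{\alpha\,dx}{2(1+|x|)^{1+\alpha}},\quad \alpha>0,\qquad\qquad
d\mu(x)=Z_p^{-1}e^{-|x|^p}dx,\quad 0<p<1 .
\end{equation}

Let $\mu$ be a probability measure on a metric space and $A_h=\{x: d(x,A)\le h\}$. The boundary measure of a Borel set $A$ and the isoperimetric profile of $\mu$ are
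$$
\mu_s(\partial A)=\liminf_{h\to0^+}\frac{\mu(A_h\setminus A)}h,\qquad
I_\mu(t)=\inf\{\mu_s(\partial A):\mu(A)=t\}.
$$
Products always carry the Euclidean product distance. We say that $\mu$ satisfies the weak Cheeger inequality $\WC(\beta,s)$ if
$$
\int|f-m|\,d\mu\le\beta\int|\nabla f|\,d\mu+s\,\Osc(f)
$$
for every bounded Lipschitz $f$ with median $m$, where $\Osc(f)=\sup f-\inf f$.

Suppose that $\mu$ has a positive even density $\rho$ on $\R$, with distribution function $F_\mu$, and put
$$
J_\mu=\rho\circ F_\mu^{-1},\qquad H(u)=2J_\mu(u/2),\quad 0<u\le1 .
$$
Thus $H(u)$ is the density of $|x|$ at the level which $|x|$ exceeds with probability $u$. The same quantity for $\|x\|_\infty$ under $\mu^n$ is
$$
Q_n(t)=n(1-\tau)^{n-1}H(\tau),\qquad\text{where }(1-\tau)^n=1-t .
$$
When $\rho$ is continuous, $Q_n(t)$ is the boundary measure of the complement of the centered cube of measure $1-t$, so that $I_{\mu^n}\le Q_n$.

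Cattiaux, Gozlan, Guillin and Roberto \cite[Section 3.2]{CGGR} proved that if $\log(1-F_\mu)$ is convex on $\R^+$, then for $0<s<1/2$
\begin{equation}\label{eq:cggr}
\int|f-m|\,d\mu^n\le\kappa_1\frac{s}{J_\mu(s)}\int|\nabla f|\,d\mu^n+\kappa_2\,ns\,\Osc(f),
\end{equation}
with $\kappa_1=2\sqrt6$ and $\kappa_2=2(1+2\sqrt6)$. They deduced that $I_{\mu^n}(t)\ge\frac{\kappa_2}{2\kappa_1}\,nH(\frac t{\kappa_2n})$ for $t\le1/2$. This improved on \cite{BCR2} and has the right order in $n$. For the Cauchy laws and small $t$ it is below $Q_n(t)$ by a factor close to $4\sqrt6\,\kappa_2^{1/\alpha}$. Gozlan, Roberto and Samson \cite{GRS} obtained bounds of the same kind on metric spaces; see also the survey \cite{Rob}. Deviation and variance bounds for heavy tailed products, again up to constants, are given in \cite{BCR2,Fre,Feng}.

\medskip

Our constants are expressed through the two sided exponential measure $d\nu=\frac12e^{-|x|}dx$. Set
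$$
\I(t)=\inf_{n\ge1}I_{\nu^n}(t),\qquad K(t)=\frac{\I(t)}t .
$$
We prove three main results.

The first one (Theorem \ref{th:tensor}) needs no symmetry or convexity, and the factors may be different and of any dimension. If $\mu_i$ satisfies $\WC(\beta,s_i)$ for each $i$, then
\begin{equation}\label{eq:main1}
I_{\mu_1\otimes\cdots\otimes\mu_n}(t)\ge\frac{K(t)}\beta\Big(t-1+\prod_i(1-s_i)\Big),\qquad 0<t\le\tfrac12 .
\end{equation}
It follows that the optimal constants in \eqref{eq:cggr} are $\kappa_1=1/K(1/2)\le2\sqrt2$ and $\kappa_2=2$.

The second one (Theorem \ref{th:K}) says that nothing is lost for small sets at first order, and computes the loss at second order:
\begin{equation}\label{eq:main2}
K(t)=1-c_*t+o(t),\qquad c_*=\frac{e^{\pi/4}}{\sqrt2}\approx1.551 .
\end{equation}
For every density $Z^{-1}e^{-\Phi(|x|)}$ with $\Phi$ concave, and in particular for \eqref{eq:models}, we get
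$$
K(t)\max\{nH(t/n),\,Q_n(t)\}\le I_{\mu^n}(t)\le Q_n(t),\qquad n\ge1,\quad 0<t\le\tfrac12 .
$$
So complements of cubes solve the isoperimetric problem up to a factor $1+O(t)$, uniformly in $n$ and $\Phi$.

The third one (Theorem \ref{th:limit}) is a limit theorem for the profile, analogous to the convergence of maxima to the Gumbel and Fr\'echet laws. For the two families \eqref{eq:models} it gives respectively, as $n\to\infty$ and uniformly in $t\in(0,1/2]$,
$$
I_{\mu^n}(t)\sim\alpha\,\I_\alpha(t)\,n^{-1/\alpha},\qquad\qquad
I_{\mu^n}(t)\sim p\,\I(t)\Big(\log\frac nt\Big)^{1-1/p}.
$$
Here $\I_\alpha(t)=t^{1+1/\alpha}(1+O(t))$ is a profile attached to the Fr\'echet law. In particular, each single sub-exponential law shows that the factor $K(t)$ in front of $nH(t/n)$ is optimal for every $t$. The functions $\I$ and $\I_\alpha$ are defined variationally. We do not give a closed formula for them at a fixed $t$, and we compute the second order term only for $\I$.

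\medskip

The proof of \eqref{eq:main1} adapts the symmetrization of Barthe \cite{Bar} and Ros \cite{Ros} to a disconnected model space. The lower bound in \eqref{eq:main2} uses the tensorizable functional inequalities introduced by Bobkov \cite{Bob97}, which were applied to Cheeger's inequality in \cite{BH} and to the logistic measure in \cite{BBC}. What is new here is a calibration that is exact to second order. The limit theorem rests on a coupling for polynomial tails, and on an identity for averages of Cauchy variables for sub-exponential tails.

Section \ref{sec:tensor} contains the tensorization theorem and Section \ref{sec:K} the study of $K$. The limit theorem is proved in Section \ref{sec:limit}, where we return to the examples and describe the nearly optimal sets for Cauchy laws. Section \ref{sec:conc} deals with concentration. One technical construction is postponed to the Appendix.

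\section{From weak Cheeger inequalities to the exponential measure}\label{sec:tensor}

A \emph{space} is a complete connected Riemannian manifold, for instance $\R^d$, with an absolutely continuous probability measure. We write $\Lambda(t)=\min(t,1-t)$ and denote by $F$ the distribution function of $\nu$, so that $F'=\Lambda(F)$.

It is convenient to use the relaxed perimeter
$$
P(A)=\inf\Big\{\liminf_j\int|\nabla f_j|\,d\mu:\ f_j\text{ Lipschitz},\ 0\le f_j\le1,\ f_j\to\one_A\text{ in }L^1(\mu)\Big\}.
$$
By a cut-off, locally Lipschitz functions give the same value. The functional $P$ is lower semicontinuous in $L^1$, and $P(A^c)=P(A)$. The functions $(1-d(\cdot,A)/h)_+$ show that $P(A)\le\mu_s(\partial A)$. We shall also use the coarea inequality \cite{BH}: for Lipschitz $f$,
\begin{equation}\label{eq:coarea}
\int|\nabla f|\,d\mu\ge\int_\R\mu_s(\partial\{f>r\})\,dr .
\end{equation}
Since $\int|f-m|\,d\mu=\int\Lambda(\mu(f>r))\,dr$, these facts give Bobkov's equivalence \cite{Bob07}:
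\begin{equation}\label{eq:equiv}
\WC(\beta,s)\iff\beta\,\mu_s(\partial A)\ge\Lambda(\mu(A))-s\ \text{ for all Borel sets }A .
\end{equation}

The profile of an absolutely continuous log-concave probability measure on $\R^k$ is concave on $(0,1)$, see \cite[Theorem 1.8]{Mil}. In particular $I_{\nu^k}$ is continuous there, and \eqref{eq:coarea} with Fatou's lemma yields
\begin{equation}\label{eq:Pnu}
P(A)\ge I_{\nu^k}(\nu^k(A))\ge\I(\nu^k(A)),\qquad A\subset(\R^k,\nu^k).
\end{equation}
Taking complements, $I_{\nu^k}$ is symmetric about $1/2$. Hence $\I$ is concave and symmetric, $0\le\I\le\Lambda$, and $K$ is non-increasing.

\subsection{A general result}

\begin{theorem}[Optimal tensorization]\label{th:tensor}
Let $(M_i,\mu_i)$, $1\le i\le n$, be spaces satisfying $\WC(\beta,s_i)$, with $\beta>0$ and $s_i\in[0,1]$. Set $\mu=\mu_1\otimes\cdots\otimes\mu_n$ and $S=1-\prod_i(1-s_i)$. Then every Borel set $A$ with $\Lambda(\mu(A))=t>0$ satisfies
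$$
\beta\,\mu_s(\partial A)\ge K(t)\,(t-S).
$$
In particular $\mu$ satisfies $\WC(\beta/K(1/2),S)$.
\end{theorem}

The proof iterates the following lemma, which replaces one factor by an exponential factor and two ends that carry no gradient.

\begin{lemma}\label{lem:sym}
Let $(M,\mu)$ satisfy $\WC(1,s)$ with $s<1/2$, and let $(Y,\pi)$ be any space. For a Borel set $A\subset M\times Y$ put $g(y)=\mu\{x:(x,y)\in A\}$ and
$$
A^r=\{g>r\}\subset Y,\qquad A^\circ=\{(z,y):g(y)>s+(1-2s)F(z)\}\subset(\R\times Y,\nu\otimes\pi).
$$
Then
$$
P(A)\ge(1-2s)P(A^\circ)+\int_{(0,s)\cup(1-s,1)}P(A^r)\,dr .
$$
\end{lemma}

\begin{proof}
Take $f_j\to\one_A$ as in the definition of $P$, with $\int|\nabla f_j|\to P(A)$. Put $g_j(y)=\int f_j(x,y)\,d\mu(x)$ and $e_j(y)=\int|f_j-\one_A|(x,y)\,d\mu(x)$. For fixed $y$ and any constant $c$ we have $\int|f_j-c|\,d\mu\ge\Lambda(g)-e_j\ge\Lambda(g_j)-2e_j$. Thus, for almost every $y$,
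$$
\int|\nabla_xf_j|\,d\mu\ge(\Lambda(g_j)-s)_+-2e_j,\qquad\int|\nabla_yf_j|\,d\mu\ge|\nabla g_j| .
$$
Let $h_j$ be the truncation to $[0,1]$ of $(g_j-s)/(1-2s)$, so that $(\Lambda(g_j)-s)_+=(1-2s)\Lambda(h_j)$. By Minkowski's inequality,
\begin{align*}
\int|\nabla f_j|+2\int e_j\,d\pi&\ge\int\sqrt{(\Lambda(g_j)-s)_+^2+|\nabla g_j|^2}\,d\pi\\
&=(1-2s)\int\sqrt{\Lambda(h_j)^2+|\nabla h_j|^2}\,d\pi+\int_{\{\Lambda(g_j)\le s\}}|\nabla g_j|\,d\pi .
\end{align*}
The functions $\min(1,(h_j(y)-F(z))_+/\eps)$, with $\eps\to0$, show that the first integral of the last line is at least $P(\{h_j(y)>F(z)\})$. By \eqref{eq:coarea} applied to $\min(g_j,s)$ and $\max(g_j,1-s)$, the second one is at least $\int_{(0,s)\cup(1-s,1)}P(\{g_j>r\})\,dr$. Since $g_j\to g$ in $L^1$, these sets converge in measure to $A^\circ$ and, for all but countably many $r$, to $A^r$. Lower semicontinuity and Fatou's lemma conclude the proof.
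\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tensor}]
We may rescale so that $\beta=1$, and assume $S<1/2$. We bound $P(A)$, so we may also assume $\mu(A)=t\le1/2$.

Consider more generally a Borel set $B\subset M_1\times\cdots\times M_n\times(\R^k,\nu^k)$ with $k\ge0$. For $i=1,\dots,n$ in turn, replace $M_i$ by $(0,1)$ with Lebesgue measure, and each section in direction $i$ by the interval $(0,a)$ of the same measure. This operation preserves inclusions between sections. Hence the indicator of the final set $B^*\subset(0,1)^n\times\R^k$ is non-increasing in each of its first $n$ variables $u_1,\dots,u_n$. Put $C_i=(s_i,1-s_i)$. Let $v_B(u)$ be obtained from $\one_{B^*}$ by integrating the last variable against $\nu^k$, and by averaging over $C_i$ each coordinate $u_i$ that lies in $C_i$. We claim that
\begin{equation}\label{eq:cells}
P(B)\ge\int_{(0,1)^n}\I(v_B(u))\,du .
\end{equation}
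For $n=0$ this is \eqref{eq:Pnu}. For $n\geq1$, apply Lemma \ref{lem:sym} to the factor $M_1$. We have $v_B(r,\cdot)=v_{B^\circ}$ for $r\in C_1$ and $v_B(r,\cdot)=v_{B^r}$ otherwise, so \eqref{eq:cells} follows by induction on $n$.

The function $v=v_A$ is non-increasing in each variable and has integral $t$. Let $v_0$ be its constant value on $\prod C_i$. The boxes $U=\prod(s_i,1)$ and $U'=\prod(0,1-s_i)$ have volume $1-S$, and $v\le v_0$ on $U$ while $v\ge v_0$ on $U'$. We use \eqref{eq:cells} and the concavity and symmetry of $\I$ in three cases.

If $v_0\le t$, then $P(A)\ge K(t)\int_Uv\ge K(t)(t-S)$.

If $v_0\ge1-t$, then $P(A)\ge K(t)\int_{U'}(1-v)\ge K(t)(1-t-S)\ge K(t)(t-S)$.

If $t<v_0<1-t$, then $\I(v_0)\ge\I(t)$. As $\prod C_i=U\cap U'$ has volume at least $1-2S$, we get $P(A)\ge K(t)(t-2tS)\ge K(t)(t-S)$.

The last assertion follows from \eqref{eq:equiv} and $K(t)\ge K(1/2)>0$ (see \cite{BH}, or Theorem \ref{th:K} below).
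\end{proof}

\begin{corollary}\label{cor:conv}
Let $(M_i,\mu_i)$ be spaces with $I_{\mu_i}\ge L_i\circ\Lambda$, where $L_i:[0,1/2]\to\R^+$ is continuous and convex, and $L_i(0)=0$. Then for $0<t\le1/2$,
$$
I_{\mu_1\otimes\cdots\otimes\mu_n}(t)\ge K(t)\,\min\Big\{\sum_iL_i(t_i):\ t_i\ge0,\ \sum_it_i=t\Big\}.
$$
\end{corollary}

\begin{proof}
For $\lambda>0$ put $L_i^*(\lambda)=\max_u(\lambda u-L_i(u))$. By \eqref{eq:equiv}, $\mu_i$ satisfies $\WC(1/\lambda,L_i^*(\lambda)/\lambda)$. Since $S\le\sum s_i$, the theorem gives the lower bound $K(t)(\lambda t-\sum_iL_i^*(\lambda))$. Take the supremum over $\lambda$ and use Legendre duality.
\end{proof}

\subsection{Measures on the real line}

Here $\mu$ has a positive even density $\rho$ on $\R$.

\begin{lemma}\label{lem:line}
Let $\lambda>0$ and $0\le s<1$. If $H(u)\ge\lambda(u-s)$ on $(0,1)$, then $\mu$ satisfies $\WC(1/\lambda,s)$. Consequently, for $0<t\le1/2$,
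$$
I_{\mu^n}(t)\ge K(t)\,\lambda\,\big(t-1+(1-s)^n\big)\ge K(t)\,n\lambda\,(t/n-s).
$$
\end{lemma}

\begin{proof}
Define $r\in(0,\infty]$ by $\mu(|x|>r)=s$. The assumption says that $\rho(x)\ge\lambda\,\mu((|x|,r))$ for $0<|x|<r$. By Fubini's theorem,
$$
\int_{-r}^r|f-f(0)|\,d\mu\le\int_{-r}^r|f'(x)|\,\mu((|x|,r))\,dx\le\frac1\lambda\int|f'|\,d\mu .
$$
The rest of the line contributes at most $s\,\Osc(f)$, and a median minimizes $c\mapsto\int|f-c|\,d\mu$. It remains to apply Theorem \ref{th:tensor}.
\end{proof}

In particular $\nu$ satisfies $\WC(1,0)$, so that $K(t)$ cannot be increased in Theorem \ref{th:tensor} for any $t$.

\begin{corollary}\label{cor:constants}
If $\log(1-F_\mu)$ is convex on $\R^+$, then \eqref{eq:cggr} holds with $\kappa_1=1/K(1/2)$ and $\kappa_2=2$. In this class neither constant can be lowered, whatever the value of the other.
\end{corollary}

\begin{proof}
The assumption means that $J_\mu(u)/u$ is non-decreasing on $(0,1/2)$. Hence $H(u)\ge\frac{J_\mu(s)}s(u-2s)$. So $\mu$ satisfies $\WC(s/J_\mu(s),2s)$, and Theorem \ref{th:tensor} applies with $S\le2ns$.

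Conversely, $\mu=\nu$ and $s\to0$ in \eqref{eq:cggr} give $\kappa_1\I(1/2)\ge1/2$. Next take $n=1$, the Cauchy law, $s=1/4$, and the set $\{|x|>r\}$ of measure $2\theta s$ with $\theta<1$. Since $H(u)=\alpha u^{1+1/\alpha}$, \eqref{eq:equiv} gives $2\theta\le2\kappa_1\theta^{1+1/\alpha}+\kappa_2$. Let $\alpha\to0$ and then $\theta\to1$.
\end{proof}

\begin{corollary}\label{cor:cube}
Let $d\mu=Z^{-1}e^{-\Phi(|x|)}dx$ with $\Phi$ continuous and concave on $\R^+$. Then for all $n$ and $0<t\le1/2$,
$$
K(t)\max\{nH(t/n),\,Q_n(t)\}\le I_{\mu^n}(t)\le Q_n(t).
$$
\end{corollary}

\begin{proof}
We have $H(0^+)=0$, and $H'(u)=\Phi'(r)$ when $u=\mu(|x|>r)$. So $H$ is convex, and Lemma \ref{lem:line} applies to each of its supporting lines $\lambda(u-s)$. The line at $t/n$ gives the bound $K(t)nH(t/n)$. For the line at $\tau$, where $(1-\tau)^n=1-t$, use
$$
\lambda\big((1-s)^n-(1-\tau)^n\big)\ge n(1-\tau)^{n-1}\lambda(\tau-s)=Q_n(t).
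$$
The upper bound was observed in the introduction.
\end{proof}

\section{Small sets for the exponential measure}\label{sec:K}

This section gives the behavior of $K$ near zero.

\begin{theorem}\label{th:K}
One has $\I(t)\ge t(1-t)/\sqrt2$ on $[0,1]$, and
$$
\I(t)=t-c_*t^2+o(t^2)\quad\text{as }t\to0,\qquad c_*=e^{\pi/4}/\sqrt2 .
$$
In particular $1\le1/K(t)\le1+Ct$ on $(0,1/2]$ for a universal constant $C$.
\end{theorem}

\subsection{Lower bounds via calibration}

\begin{definition}
Let $\Psi:[0,1]\to\R^+$ be concave, of class $C^1$, symmetric about $1/2$, positive on $(0,1)$ and zero at $0$. We call $\Psi$ \emph{calibrated} if for each $a\in(0,1)$ there is a continuous $\theta:[a,1]\to[0,\pi/2]$ with $\theta(a)=0$ and
\begin{equation}\label{eq:calib}
\Psi(v)\cos\theta(v)+\int_a^v\sin\theta\ge\Psi(a)+\Psi'(a)(v-a),\qquad a\le v\le1 .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:calib}
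If $\Psi$ is calibrated, then $\I\ge\Psi$.
\end{lemma}

\begin{proof}
Let $f:\R\to(0,1)$ be Lipschitz and $a=f(0)$. Reflecting the function associated with $1-a$, we extend $\theta$ to $[0,1]$. Then \eqref{eq:calib} holds for all $v\in[0,1]$, with the integral replaced by $\Sigma(v)=|\int_a^v\sin\theta|$. Since $\Sigma(f(0))=0$, integration by parts gives $\int\Sigma(f)\,d\nu\le\int\sin\theta(f)\,|f'|\,d\nu$. By the Cauchy--Schwarz inequality, \eqref{eq:calib} and concavity,
\begin{align*}
\int\sqrt{\Psi(f)^2+f'^2}\,d\nu&\ge\int\big(\Psi(f)\cos\theta(f)+\Sigma(f)\big)\,d\nu\\
&\ge\Psi(a)+\Psi'(a)\Big(\int f\,d\nu-a\Big)\ge\Psi\Big(\int f\,d\nu\Big).
\end{align*}
This extends to $[0,1]$-valued $f$ by approximation. As in \cite{Bob97}, it implies
$$
\Psi\Big(\int f\,d\nu^n\Big)\le\int\sqrt{\Psi(f)^2+|\nabla f|^2}\,d\nu^n
$$
for all $n$: apply the inequality in dimension $n-1$ to $\int f\,d\nu(x_n)$, then the one dimensional inequality in $x_n$, and then Minkowski's inequality. Finally let $f\to\one_A$.
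\end{proof}

\begin{lemma}\label{lem:Psi}
For every $\Gamma>2c_*$ there is a calibrated function with $\Psi(t)=t-\frac\Gamma2t^2+o(t^2)$ as $t\to0$.
\end{lemma}

The construction is given in the Appendix.

\begin{proof}[Proof of the lower bounds in Theorem \ref{th:K}]
The two lemmas give $\I(t)\ge t-c_*t^2+o(t^2)$. It remains to calibrate $\Psi(v)=cv(1-v)$ with $c=1/\sqrt2$. Put $b=\Psi(a)$, $\lambda=\Psi'(a)$, $x=v-a$ and $R=\sqrt{x^2+4b^2}$, and choose $\sin\theta=x/R$. Then $\cos\theta=2b/R$, $\int_a^v\sin\theta=R-2b$ and $\Psi(v)=b+\lambda x-cx^2$. With $z=2bc\le1/4$, the difference of the two sides of \eqref{eq:calib} equals
$$
\frac{R-2b}R\,\big[(1-z)R-\lambda x-b(1+2z)\big].
$$
Since $\lambda^2=\frac12-2z$, we have
$$
(1-z)R-\lambda x\ge2b\sqrt{(1-z)^2-\lambda^2}=2b\sqrt{\tfrac12+z^2}\ge b(1+2z),
$$
where the last step uses $z\le1/4$.
\end{proof}

\subsection{Upper bound: rounding the edges of a cube}

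The competitor depends only on the two largest coordinates. Its boundary follows a curve of constant weighted curvature for the density $e^{-x-y}$.

\begin{proof}[Proof of the upper bound in Theorem \ref{th:K}]
Consider the plane curve
$$
e^{x}=e^{-\omega}(\cos\omega-\sin\omega),\qquad e^{y}=c_*^{-1}e^\omega\sin\omega,\qquad0<\omega\le\pi/8 .
$$
As $\omega$ increases, $x$ decreases from $0$ and $y$ increases from $-\infty$. At $\omega=\pi/8$ they take a common value $-d$. So the curve is a graph $x=-\varphi(y)$, $y\le-d$. One computes
$$
\frac{dy}{d\omega}=1+\cot\omega,\qquad\varphi'(y)=\tan2\omega,\qquad e^{\varphi-y}=\frac{c_*}{\sin\omega\,(\cos\omega-\sin\omega)} .
$$
Hence $e^{2d}=2(\sqrt2+1)c_*$, and
$$
\mathcal E(\varphi):=\int_{-\infty}^{-d}e^{\varphi-y}\big(\sqrt{1+\varphi'^2}-1\big)\,dy=\int_0^{\pi/8}\frac{2c_*\,d\omega}{(\cos\omega-\sin\omega)^2}=\sqrt2\,c_* .
$$
For $R>d+1$ put $\varphi_R(y)=\varphi(y)\min(1,(y+R)_+)$ if $y\le-d$, and $\varphi_R(y)=d$ if $y>-d$. Since $\varphi$ and $\varphi'$ are $O(e^y)$, we have $\mathcal E(\varphi_R)\to\mathcal E(\varphi)$ as $R\to\infty$.

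Fix $R$. Let $t$ be small, $n\ge1/t$, $z\in[t/2,2t]$ and $r=\log(n/z)$. Denote by $r+X\ge r+Y$ the two largest absolute values of the coordinates under $\nu^n$. The map $(X,Y)$ is $1$-Lipschitz and has density
$$
\frac{n-1}n\,z^2e^{-x-y}\Big(1-\frac{ze^{-y}}n\Big)^{n-2},\qquad -r<y<x .
$$
This is $z^2e^{-x-y}(1+O(z))$ for $y\ge-R$. Moreover $\nu^n(X>0)=z-z^2/2+O(z^3)$, and the density of $X$ at $0$ is $z-z^2+O(z^3)$.

Let $A=\{X>-\varphi_R(Y)\}$. Its boundary measure is at most the length of the graph $x=-\varphi_R(y)$, $y\le-d$, weighted by the density of $(X,Y)$. Comparing $A$ with its subset $\{X>0\}$, we find
\begin{align*}
\nu^n(A)&=z-\frac{z^2}2+z^2\Big[\int_{-R}^{-d}(e^{\varphi_R}-1)e^{-y}dy+\int_{-d}^0(e^{-y}-1)e^{-y}dy\Big]+O(z^3),\\
\nu^n_s(\partial A)&\le z-z^2+z^2\Big[\int_{-R}^{-d}e^{\varphi_R-y}\sqrt{1+\varphi_R'^2}\,dy-\int_{-R}^0e^{-y}dy\Big]+O(z^3).
\end{align*}
By continuity we can choose $z=t+O(t^2)$ such that $\nu^n(A)=t$. Subtracting,
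$$
\I(t)-t\le\big(\mathcal E(\varphi_R)-\tfrac12e^{2d}\big)t^2+O(t^3).
$$
As $R\to\infty$ the coefficient tends to $\sqrt2c_*-(\sqrt2+1)c_*=-c_*$.
\end{proof}

\section{Exact asymptotics for product measures with heavy tails}\label{sec:limit}

In this section $\mu$ has a positive, even and continuous density $\rho$ on $\R$.

\begin{definition}
For $0<\alpha<\infty$, we say that $\mu$ has \emph{tail index} $\alpha$ if $\rho$ is regularly varying at infinity with index $-1-\alpha$. We say that $\mu$ has \emph{tail index} $\infty$ if $H(u)/u$ is non-decreasing near $0$, slowly varying at $0$, and tends to $0$ there.
\end{definition}

We use the following standard facts \cite[Section 1.5]{BGT}, and their versions at $0$. Let $f$ be positive and continuous on $\R^+$, and regularly varying at infinity with index $\beta$. Then $f(xy)/f(x)\to y^\beta$ as $x\to\infty$, locally uniformly in $y>0$, and uniformly on $(0,1]$ if $\beta>0$. If $\beta<0$, then $\inf_{[0,x]}f\sim f(x)\sim\sup_{[x,\infty)}f$. If $\beta<-1$, then $\int_x^\infty f\sim xf(x)/|\beta+1|$ (Karamata). For $\eps>0$, the ratio $f(xy)/(y^\beta f(x))$ and its inverse are at most $C\max(y^\eps,y^{-\eps})$, with any $C>1$, once $x$ and $xy$ are large (Potter). If $\beta=0$, this bound holds with some $C$ for all $x,y>0$.

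Put
$$
\gamma=1+1/\alpha,\qquad b_n=nH(1/n).
$$
If $\mu$ has tail index $\alpha\in(0,\infty]$, then $H$ is regularly varying at $0$ with index $\gamma$. Hence, locally uniformly in $t\in(0,1)$,
\begin{equation}\label{eq:rv}
\frac{nH(t/n)}{b_n}\to t^\gamma,\qquad\frac{Q_n(t)}{b_n}\to q_\alpha(t):=(1-t)\Big(\log\frac1{1-t}\Big)^\gamma .
\end{equation}
For $\alpha<\infty$ let $\nu_\alpha$ be the Fr\'echet law on $\Omega=(0,\infty)$ with distribution function $\exp(-(z/\alpha)^{-\alpha})$. Its density at the level exceeded with probability $u$ is $q_\alpha(u)$. For $\alpha=\infty$ let $\nu_\infty=\nu$ and $\Omega=\R$. Define
$$
\I_\alpha(t)=\inf_{k\ge1}k^{1/\alpha}I_{\nu_\alpha^k}(t),\qquad\text{so that }\I_\infty=\I .
$$

\begin{theorem}[Limit profile]\label{th:limit}
If $\mu$ has tail index $\alpha\in(0,\infty]$, then
$$
\lim_{n\to\infty}\frac{I_{\mu^n}(t)}{nH(t/n)}=\frac{\I_\alpha(t)}{t^{\gamma}}\qquad\text{uniformly in }t\in(0,1/2].
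$$
Moreover $K(t)\,t^\gamma\le\I_\alpha(t)\le q_\alpha(t)$ on this interval.
\end{theorem}

\subsection{Upper bound via blocks of coordinates}

We first build one variable of law $\nu_\alpha$ out of a large block of coordinates. For $\alpha<\infty$, the next two lemmas also apply to $\mu=\nu_\alpha$, with $H=q_\alpha$.

\begin{lemma}\label{lem:Z}
There are continuous functions $Z_N$ on $\R^N$, locally Lipschitz on $Z_N^{-1}(\Omega)$ and with law $\nu_\alpha$ under $\mu^N$, such that as $N\to\infty$
$$
\E\big[\,|\nabla Z_N|^2\mid Z_N=z\big]\le(1+o(1))\,b_N^2\qquad\text{locally uniformly in }z\in\Omega .
$$
\end{lemma}

\begin{proof}
If $\alpha<\infty$, let $Z_N$ be the increasing function of $\|x\|_\infty$ that has law $\nu_\alpha$. At the level exceeded with probability $u$ we have $|\nabla Z_N|=Q_N(u)/q_\alpha(u)$, and \eqref{eq:rv} applies.

Let $\alpha=\infty$. Let $\xi(x)$ be the increasing map sending $\mu$ to the standard Cauchy density $p(\xi)=1/(\pi(1+\xi^2))$. If $u$ is the probability that a standard Cauchy variable exceeds $|\xi|$ in absolute value, then $(1+\xi^2)^{-1/2}=\sin(\pi u/2)$. Therefore
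$$
\xi'(x)=g(\xi)\sqrt{1+\xi^2},\qquad g(\xi)=\frac{\pi H(u)}{2\sin(\pi u/2)} .
$$
The function $g$ is positive, even, continuous and slowly varying at infinity, and $g(N)\sim b_N$.

The average $W=\frac1N\sum_i\xi(x_i)$ has again density $p$. Let $p_N$ be the density of $\frac1N\sum_{i<N}\xi(x_i)$, which is a Cauchy density with scale $1-1/N$. Because $(1+\xi^2)p(\xi)$ is constant,
\begin{align*}
p(w)\,\E\big[\,|\nabla W|^2\mid W=w\big]&=\frac1N\int g(\xi)^2(1+\xi^2)\,p(\xi)\,p_N(w-\xi/N)\,d\xi\\
&=\frac1\pi\int g(N\zeta)^2\,p_N(w-\zeta)\,d\zeta .
\end{align*}
By Potter's bound, $g(N\zeta)^2/g(N)^2\le C\max(|\zeta|^{1/2},|\zeta|^{-1/2})$. Dominated convergence then gives $\E[\,|\nabla W|^2\mid W=w]\sim b_N^2(1+w^2)$, locally uniformly in $w$. The increasing map $T$ sending the Cauchy law to $\nu$ satisfies
$$
T'(w)\sqrt{1+w^2}=\frac{\sin(\pi u/2)}{\pi u/2}\le1,
$$
where $u$ now corresponds to $w$. Take $Z_N=T(W)$.
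\end{proof}

\begin{lemma}\label{lem:upper}
If $t_n\to t\in(0,1)$, then $\limsup_nI_{\mu^n}(t_n)/b_n\le\I_\alpha(t)$. Moreover $\I_\alpha$ is lower semicontinuous on $(0,1)$.
\end{lemma}

\begin{proof}
We prove the bound with $D=\lim_{\eps\to0}\inf_{|t'-t|<\eps}\I_\alpha(t')\le\I_\alpha(t)$ on the right. Given a small $\eps>0$, there are $k$, a set $B\subset\R^k$, and a Lipschitz function $f$ with values in $[0,1]$ such that
$$
|\nu_\alpha^k(B)-t|<\eps,\qquad\int|f-\one_B|\,d\nu_\alpha^k<\eps^2,\qquad k^{1/\alpha}\int|\nabla f|\,d\nu_\alpha^k<D+\eps .
$$
Since the density of $\nu_\alpha$ vanishes at both ends of $\Omega$, we may take $f$ compactly supported in $\Omega^k$.

Let $N=\lfloor n/k\rfloor$ and $f_n=f(Z^1,\dots,Z^k)$, where the $Z^i$ are the values of $Z_N$ on $k$ disjoint blocks of coordinates. Then $|\nabla f_n|^2=\sum_i(\partial_if)^2|\nabla Z^i|^2$. By Lemma \ref{lem:Z} and Jensen's inequality conditionally on $(Z^1,\dots,Z^k)$,
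$$
\int|\nabla f_n|\,d\mu^n\le(1+o(1))\,b_N\int|\nabla f|\,d\nu_\alpha^k<(D+\eps)\,b_n
$$
for large $n$, because $b_N\sim k^{1/\alpha}b_n$. Multiply $f_n$ by a distant cut-off to make it Lipschitz, and use \eqref{eq:coarea} for the levels in $(\eps,1-\eps)$. We obtain sets $A_n\subset\R^n$ with
$$
|\mu^n(A_n)-t|\le3\eps,\qquad\mu^n_s(\partial A_n)\le\frac{D+\eps}{1-2\eps}\,b_n .
$$

It remains to adjust the measure. Fix $\eta\in(0,1)$ and $l=\lceil\eta n\rceil$. Every number in $[e^{-\eta},1]$ is the measure of a centered cube $C\subset\R^l$ (possibly $\R^l$ itself) whose sides have measure at least $1-1/n$. Both $C$ and $C^c$ have boundary measure at most $l\sup_{(0,1/n]}H\sim\eta b_n$. If $\eps$ is small in terms of $\eta$ and $t$, and $n$ is large, then for a suitable $C$ one of the sets $A_{n-l}\times C$ and $(A_{n-l}^c\times C)^c$ has measure $t_n$. Hence
$$
\limsup_n\frac{I_{\mu^n}(t_n)}{b_n}\le\frac{D+\eps}{1-2\eps}\,(1-\eta)^{-1/\alpha}+\eta .
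$$
Let $\eps\to0$ and then $\eta\to0$.

For $\alpha<\infty$, apply the result to $\mu=\nu_\alpha$, for which $b_n\sim n^{-1/\alpha}$, with $t_n=t$. It gives $\I_\alpha(t)\le D$, which is lower semicontinuity. The function $\I_\infty$ is concave, hence continuous.
\end{proof}

\subsection{Lower bound}

Theorem \ref{th:tensor} is enough when $\alpha=\infty$ or when $t$ is small.

\begin{lemma}\label{lem:lowerK}
As $n\to\infty$, $I_{\mu^n}(t)\ge(1-o(1))\,K(t)\,nH(t/n)$ uniformly in $t\in(0,1/2]$.
\end{lemma}

\begin{proof}
The function $h(u)=\inf_{u\le w\le1}H(w)/w$ is non-decreasing, and $h(u)\sim H(u)/u\to0$ as $u\to0$. So $L(u)=(1-\eps)\gamma\int_0^uh$ is convex, and $L\sim(1-\eps)H$ at $0$ by Karamata's theorem. Choose $u_0$ with $(1-2\eps)H\le L\le H$ on $(0,u_0]$. The tangent $\lambda(u-s)$ to $L$ at $t/n$ has $s\ge0$ and lies below $H$ on $(0,u_0]$. Its slope tends to $0$ uniformly in $t$, so for large $n$ it also lies below $H$ on $[u_0,1]$. Apply Lemma \ref{lem:line}.
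\end{proof}

For polynomial tails we write $\mu^n$ as a mixture of Lipschitz images of $\nu_\alpha^n$. We then show that a set with small boundary has nearly the same measure in most components of the mixture.

\begin{lemma}\label{lem:lowerF}
If $\alpha<\infty$ and $t_n\to t\in(0,1)$, then $\liminf_nI_{\mu^n}(t_n)/b_n\ge\I_\alpha(t)$.
\end{lemma}

\begin{proof}
Define $a_n$ by $\mu(|x|>a_n)=1/n$. By Karamata's theorem, $a_nb_n=2na_n\rho(a_n)\to\alpha$. Let $A\subset\R^n$ have measure $t_n$ and $\mu^n_s(\partial A)\le I_{\mu^n}(t_n)+b_n/n$. By \eqref{eq:rv}, $a_n\mu^n_s(\partial A)$ is bounded. Fix $\delta,\eps\in(0,1)$. The constants $C$ below do not depend on $n$, $\delta$ or $\eps$.

\emph{Step 1: a coupling.} For $y\ge0$ put
$$
c(y)=(1-\eps)\min(1,y^{-\eps}),\qquad\omega(y)=\frac{\alpha\,c(y)}{(y+\eps)^{1+\alpha}},\qquad T(y)=\int_y^\infty\omega .
$$
Since $T(y)\le c(y)(y+\eps)^{-\alpha}$, the function $\psi=T^{-1/\alpha}$ satisfies $\psi'=\omega/(\alpha T^\gamma)\ge1$. Its inverse $\phi$, extended by $0$ on $(-\infty,\psi(0)]$, is $1$-Lipschitz. Let $W_1,\dots,W_n$ be independent with $\Pb(W_i\le w)=\exp(-w^{-\alpha}/n)$. Then $\Pb(\phi(W_i)\le y)=e^{-T(y)/n}$ for $y\geq0$. The law of $W=(W_i)$ is a dilate of $\nu_\alpha^n$, and its profile is $\alpha n^{1/\alpha}I_{\nu_\alpha^n}\ge\alpha\I_\alpha$.

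Let $G_n(y)=\mu(|x|\le a_ny)$. For large $n$ and all $y>0$,
$$
n(\log G_n)'(y)\ge a_nb_n\,\frac{\rho(a_ny)}{\rho(a_n)}\ge\omega(y).
$$
Indeed, for $y\ge1$ this is Potter's bound, and on $(0,1]$ the ratio $\rho(a_n)/\rho(a_ny)$ converges uniformly to $y^{1+\alpha}$. So $G_ne^{T/n}$ is a distribution function on $\R^+$. Let $V_1,\dots,V_n$ have this distribution and let $\sigma_1,\dots,\sigma_n$ be uniform signs, all variables being independent. Then the vector $X$ defined by
$$
X_i=a_n\,\sigma_i\max(\phi(W_i),V_i)
$$
has law $\mu^n$. Given $(\sigma,V)$, it is an $a_n$-Lipschitz function of $W$. With $v=\Pb(X\in A\mid\sigma,V)$, Fatou's lemma therefore gives
\begin{equation}\label{eq:mix}
a_n\,\mu^n_s(\partial A)\ge\alpha\,\E\,\I_\alpha(v).
\end{equation}

\emph{Step 2: $A$ depends essentially on the large coordinates.} For $x\in\R^n$ let $\hat x=(x_i\one_{|x_i|>\delta a_n})_i$. Write $\Pb(X\in A\mid\hat X)=g(\hat X)$ with a Borel function $0\le g\le1$. Given $\hat X$, the small coordinates are independent, with law $\mu$ conditioned to $[-\delta a_n,\delta a_n]$. Since $\rho(y)\le C\rho(x)$ for $0\le x\le y$, the computation in Lemma \ref{lem:line} shows that this law satisfies $\WC(C\delta a_n,0)$. By Theorem \ref{th:tensor}, so do its powers, with another $C$. Thus $\E|f(X)-\E[f(X)\mid\hat X]|\le C\delta a_n\int|\nabla f|\,d\mu^n$ for bounded Lipschitz $f$. Letting $f\to\one_A$,
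$$
\E\,|\one_A(X)-g(\hat X)|\le C\delta a_n\,\mu^n_s(\partial A)\le C\delta .
$$

\emph{Step 3: $v$ is concentrated.} Let $Y_i=a_n\sigma_i\phi(W_i)$. Then $\hat X=\hat Y$ unless some $V_i$ exceeds $\delta$. The probability of this event is at most $-n\log G_n(\delta)-T(\delta)$, which tends to $\delta^{-\alpha}-T(\delta)$. Put $w=\E[g(\hat Y)\mid\sigma,V]$, which depends only on $\sigma$. Changing one sign changes $w$ by at most $\Pb(\phi(W_i)>\delta)\le\delta^{-\alpha}/n$. By the Efron--Stein inequality, $\mathrm{Var}(w)\le\delta^{-2\alpha}/n$. Since $\E v=t_n$, we have $\E|v-t_n|\le2\E|v-w|+\mathrm{Var}(w)^{1/2}$, and so
$$
\limsup_n\E|v-t|\le C\delta+2(\delta^{-\alpha}-T(\delta)).
$$
The right hand side tends to $0$ when $\eps\to0$ and then $\delta\to0$. For any $\eta>0$, Markov's inequality gives
$$
\E\,\I_\alpha(v)\ge\big(1-\eta^{-1}\E|v-t|\big)\inf_{|t'-t|\le\eta}\I_\alpha(t').
$$
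We conclude by \eqref{eq:mix} and the lower semicontinuity of $\I_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limit}]
Let $R_n(t)=I_{\mu^n}(t)/(nH(t/n))$, and let $t_n\in(0,1/2]$ converge to $t$. If $t>0$, then $R_n(t_n)\to\I_\alpha(t)/t^\gamma$. This follows from \eqref{eq:rv} and Lemma \ref{lem:upper}, together with Lemma \ref{lem:lowerK} if $\alpha=\infty$ and Lemma \ref{lem:lowerF} otherwise. If $t=0$, then $Q_n(t_n)\sim nH(t_n/n)$ and $K(t_n)\to1$, so $R_n(t_n)\to1$ by Lemma \ref{lem:lowerK}. Since $[0,1/2]$ is compact, convergence along all such sequences implies that the limit is continuous and that the convergence is uniform. The bounds on $\I_\alpha$ follow from Lemma \ref{lem:lowerK} and from $I_{\mu^n}\le Q_n$.
\end{proof}

\subsection{Two examples}

The first example is the class considered in \cite{CGGR}. It contains $\Phi(x)=x^p$ with $0<p<1$, for which $\Phi'\circ\Phi^{-1}(y)=p\,y^{1-1/p}$.

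\begin{proposition}[Sub-exponential laws]\label{prop:subexp}
Let $d\mu=Z^{-1}e^{-\Phi(|x|)}dx$, where $\Phi$ is continuous, non-decreasing and concave, and $\Phi(x)/x\to0$ at infinity. Assume that near infinity $\Phi$ is $C^2$ and $\Phi^\theta$ is convex for some $\theta>1$. Then, as $n\to\infty$,
$$
I_{\mu^n}(t)\sim\I(t)\;\Phi'\circ\Phi^{-1}\Big(\log\frac nt\Big)\qquad\text{uniformly in }t\in(0,1/2].
$$
\end{proposition}

\begin{proof}
Under these assumptions $J_\mu(u)\sim u\,\Phi'\circ\Phi^{-1}(\log\frac1u)$ as $u\to0$, see \cite[Section 3.2]{CGGR}. The logarithmic derivative of $\Phi'\circ\Phi^{-1}$ is $(\Phi''/\Phi'^2)\circ\Phi^{-1}$. It tends to $0$, because $|\Phi''|/\Phi'^2\le(\theta-1)/\Phi$ near infinity. So $H(u)/u\sim\Phi'\circ\Phi^{-1}(\log\frac1u)$ is slowly varying and tends to $0$. It is non-decreasing since $H$ is convex. Apply Theorem \ref{th:limit} with $\alpha=\infty$.
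\end{proof}

\begin{remark}
For these laws $I_{\mu^n}(t)/Q_n(t)\to\I(t)/q_\infty(t)=1-(c_*-\frac12)t+o(t)$. At a fixed small volume, complements of cubes are thus not asymptotically isoperimetric, and the error $O(t)$ in Corollary \ref{cor:cube} has the right order. \hfill$\diamondsuit$
\end{remark}

For Cauchy laws one can also locate the nearly optimal sets.

\begin{proposition}[Cauchy laws]\label{prop:cauchy}
Let $d\mu=\frac\alpha2(1+|x|)^{-1-\alpha}dx$. Then $I_{\mu^n}(t)\sim\alpha\,\I_\alpha(t)\,n^{-1/\alpha}$ as $n\to\infty$, uniformly in $t\in(0,1/2]$.

Moreover, let $n\ge1$ and $\mu^n(A)=t\in(0,1/4]$. Let $A_0$ be the complement of the centered cube of measure $1-t$, and write $\mu^n(A\triangle A_0)=2\delta t$. Then
$$
\mu^n_s(\partial A)\ge\alpha\,t^{1+1/\alpha}\,n^{-1/\alpha}\,(1+c\,\delta^2-Ct),
$$
where $c,C>0$ depend only on $\alpha$. In particular, if $\mu^n_s(\partial A)\le Q_n(t)$, then $\mu^n(A\triangle A_0)=O(t^{3/2})$ uniformly in $n$.
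\end{proposition}

\begin{proof}
Here $H(u)=\alpha u^\gamma$, so the first assertion is Theorem \ref{th:limit}. For the second one we insert a weight in the transport argument of \cite{CGGR}. The function $U(x)=(1+|x|)^{-\alpha}$ is uniformly distributed under $\mu$. Put
$$
w=\min\big(1,(nU/2t)^{1/\alpha}\big),\qquad\lambda=(1+\alpha)(2t/n)^{1/\alpha},\qquad q=\int w\,d\mu\ge1-2t/n .
$$
Then $\lambda w\rho\le|\rho'|$, so that $\lambda\int_{|x|}^\infty w\rho\le\rho(x)$. Hence the increasing map $T$ sending $\nu$ to $\tilde\mu=w\mu/q$ satisfies $T'\circ T^{-1}\le1/(\lambda w)$. Let $T^n$ act by $T$ on each coordinate. As $w\le1$, every Lipschitz $f$ satisfies
$$
\lambda q^n\int|\nabla(f\circ T^n)|\,d\nu^n\le\int\Big(\sum_i\frac{(\partial_if)^2}{w(x_i)^2}\Big)^{1/2}\prod_jw(x_j)\,d\mu^n\le\int|\nabla f|\,d\mu^n .
$$
We have $\tilde\mu^n(A)\le t/q^n\le2t$. So \eqref{eq:Pnu} gives
$$
\mu^n_s(\partial A)\ge\lambda q^n\,\I(\tilde\mu^n(A))\ge\lambda K(2t)\int_A\prod_jw(x_j)\,d\mu^n .
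$$
The variable $V=1-(1-\min_iU(x_i))^n$ is uniform, $V\le n\min_iU(x_i)$, and $A_0=\{V<t\}$. Outside a set of measure at most $2t^2$, no more than one $w(x_j)$ differs from $1$, and then $\prod_jw(x_j)\ge\min(1,V/2t)^{1/\alpha}$. Since $A\cap A_0$ and $A\setminus A_0$ have measures $(1-\delta)t$ and $\delta t$,
\begin{align*}
\int_A\min(V,2t)^{1/\alpha}d\mu^n&\ge\int_0^{(1-\delta)t}v^{1/\alpha}dv+\int_t^{(1+\delta)t}v^{1/\alpha}dv\\
&=\frac{t^\gamma}\gamma\big((1-\delta)^\gamma+(1+\delta)^\gamma-1\big)\ge\frac{t^\gamma}\gamma(1+c\,\delta^2).
\end{align*}
Combine these bounds with $1-Ct\le K(2t)\le1$. The last assertion follows from $Q_n(t)\le\alpha t^\gamma n^{-1/\alpha}(1+Ct)$.
\end{proof}

\section{Links with concentration inequalities.}\label{sec:conc}

A constant factor lost in an isoperimetric inequality becomes a dilation of the radius in the resulting concentration inequality. A factor $1+O(t)$ costs only a shift. This gives a comparison of all Lipschitz functions with $\|x\|_\infty$, which is itself $1$-Lipschitz.

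\begin{theorem}
Let $\mu$ be as in Corollary \ref{cor:cube}, with a finite first moment. Let $m_n$ be the median of $\|x\|_\infty$ under $\mu^n$, and $D_n=\int(\|x\|_\infty-m_n)_+\,d\mu^n$. Then every $1$-Lipschitz function $f$ on $\R^n$ with median $m$ satisfies
$$
\mu^n(f>m+r+CD_n)\le\mu^n(\|x\|_\infty>m_n+r),\qquad r\ge0,
$$
where $C$ is the universal constant of Theorem \ref{th:K}.
\end{theorem}

\begin{proof}
Put $q(r)=\mu^n(f>m+r)\le1/2$ and $R(t)=\int_t^{1/2}du/(K(u)Q_n(u))$. By Corollary \ref{cor:cube}, $-q'\ge K(q)Q_n(q)$ almost everywhere on $\{q>0\}$. On this interval $R\circ q$ is non-decreasing with derivative at least $1$ almost everywhere, so $R(q(r))\ge r$.

On the other hand, $q_0(r)=\mu^n(\|x\|_\infty>m_n+r)$ satisfies $-q_0'=Q_n(q_0)$ and $q_0(0)=1/2$. Hence
$$
R(q_0(r))=\int_0^r\frac{dy}{K(q_0(y))}\le r+C\int_0^\infty q_0=r+CD_n .
$$
As $R$ is strictly decreasing, $q(r+CD_n)\le q_0(r)$.
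\end{proof}

\begin{remark}
For the Cauchy law with $\alpha>1$, both $m_n$ and $D_n$ are $O(n^{1/\alpha})$. So the supremum of $\mu^n(f>m+r)$ over all $1$-Lipschitz functions is equivalent to $nr^{-\alpha}$ as $rn^{-1/\alpha}\to\infty$, uniformly in $n$. \hfill$\diamondsuit$
\end{remark}

\section{Appendix}

We prove Lemma \ref{lem:Psi}: given $\Gamma>2c_*$, we construct a calibrated function with $\Psi(t)=t-\frac\Gamma2t^2+o(t^2)$.

\begin{proof}[Proof of Lemma \ref{lem:Psi}]
Let $\Theta:\R^+\to[0,\pi/2)$ solve $\Theta'=1-\tan(\Theta/2)$ with $\Theta(0)=0$. Integration gives $e^y=e^{\Theta/2}/(\cos\frac\Theta2-\sin\frac\Theta2)$. Therefore
\begin{equation}\label{eq:Theta}
e^y\cos\Theta(y)=e^{\Theta/2}\Big(\cos\frac\Theta2+\sin\frac\Theta2\Big)\le\sqrt2\,e^{\pi/4}=2c_* .
\end{equation}

\emph{Choice of the constants.} Take $Y$ large and then $\eta\in(0,1)$ small, so that
$$
\Gamma':=2c_*e^{\eta Y}+2\Gamma^2e^{-Y/2}<\Gamma .
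$$
Note that this forces $e^{Y/2}>\Gamma$. Put $\vartheta(y)=\Theta((1-\eta)y)$. On $(0,Y]$ the function $y\cot\vartheta$ is bounded and $1-\tan(\vartheta/2)$ is bounded away from $0$. So we can choose $\kappa>0$ so small that
\begin{gather}
\kappa y\cot\vartheta\le\eta\,(1-\tan(\vartheta/2))\quad\text{on }(0,Y],\label{eq:k1}\\
2\sqrt\kappa+\kappa Y\le\frac12,\qquad\frac{\Gamma^2e^{8/\sqrt\kappa}}{e^{1/\kappa}-1}\le\frac\kappa4 .\label{eq:k2}
\end{gather}
For $b_0>0$ let
$$
E(b)=\Gamma b+\frac\kappa4\log(1+b^2/b_0^2),
$$
and define $\delta_1<\delta$ by $E(\delta_1)=3/8$ and $E(\delta)=1/2$. Since $\delta\le b_0e^{1/\kappa}$, we can choose $b_0$ so small that $\Gamma\delta\le\kappa/2$ and $2\sqrt{2\delta/\Gamma}<1-\Gamma'/\Gamma$. Then $\Gamma\delta_1\le1/8$, and hence $\delta_1^2/b_0^2\ge e^{1/\kappa}-1$.

\emph{Definition of $\Psi$.} Solve $\Psi'=\sqrt{1-2E(\Psi)}$, $\Psi(0)=0$, until the time $a_2$ at which $\Psi=\delta$. As $1-2E(b)\ge2\Gamma(\delta-b)$, we have $a_2\le\sqrt{2\delta/\Gamma}$, so that
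\begin{equation}\label{eq:a2}
\Gamma(1-2a_2)>\Gamma' .
\end{equation}
Set $\Psi=\delta$ on $[a_2,1/2]$ and extend $\Psi$ by symmetry. On $[0,a_2)$ we have $\Psi''=-E'(\Psi)$. So $\Psi$ is concave, has a Lipschitz derivative, and has the required expansion at $0$. Since $bE'(b)\le\Gamma\delta+\kappa/2\le\kappa$ for $b\le\delta$, we have $-\Psi\Psi''\le\kappa$ almost everywhere. Let $a_1<a_2$ be the point where $\Psi=\delta_1$, that is, where $\Psi'=1/2$.

\emph{Reduction to a differential inequality.} Fix $a\in(0,1)$, and put $b=\Psi(a)$ and $\lambda=\Psi'(a)\le1$. It suffices to find a continuous, piecewise $C^1$ function $\theta:[a,v_2]\to[0,\pi/2]$, for some $v_2<1$, with $\theta(a)=0$, $\theta(v_2)=\pi/2$ and
\begin{equation}\label{eq:ode}
(\Psi\cos\theta)'+\sin\theta\ge\lambda .
\end{equation}
Indeed, $\theta=\pi/2$ satisfies \eqref{eq:ode} on $[v_2,1]$, and integration gives \eqref{eq:calib}.

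Introduce the variable $y=\int_a^vdw/\Psi(w)$, which runs over all of $\R^+$. Then $\lambda-\kappa y\le\Psi'(v)\le\lambda$. Writing $1-\cos\theta=\sin\theta\tan(\theta/2)$, we see that \eqref{eq:ode} holds wherever
\begin{equation}\label{eq:ode2}
\frac{d\theta}{dy}+\lambda\tan\frac\theta2+\kappa y\cot\theta\le1 .
\end{equation}

\emph{First case: $\lambda\le1-2\sqrt\kappa$.} Take $\theta=\sqrt\kappa\,y$ until it reaches $\pi/2$. Since $\theta\cot\theta\le1$, \eqref{eq:ode2} holds.

\emph{Second case: $\lambda>1-2\sqrt\kappa$.} For $y\le Y$ take $\theta=\vartheta(y)$. Then \eqref{eq:ode2} follows from \eqref{eq:k1}. Let $v_1$ correspond to $y=Y$. By \eqref{eq:k2}, $\frac d{dy}\log\Psi=\Psi'\in[1/2,1]$ on $[a,v_1]$. Hence $v_1\le a_1$ and $be^{Y/2}\le\Psi(v_1)\le be^Y$. With \eqref{eq:Theta}, this gives
$$
G_1:=\Psi(v_1)\cos\theta(v_1)\le2c_*e^{\eta Y}b .
$$

Next we bound $1-\lambda$ from below. We have $E(b)=(1-\lambda^2)/2\le1-\lambda<2\sqrt\kappa$. So $z=\log(1+b^2/b_0^2)$ is at most $8/\sqrt\kappa$, and $b^2/b_0^2=e^z-1\le ze^{8/\sqrt\kappa}$. By \eqref{eq:k2}, $\Gamma^2b^2/\delta_1^2\le\kappa z/4$. Therefore
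\begin{equation}\label{eq:lambda}
1-\lambda\ge E(b)\ge\Gamma b+\Gamma^2b^2/\delta_1^2 .
\end{equation}

For $v_1\le v\le1-a_1$ define
$$
G(v)=G_1-(1-\lambda)(v-v_1)+\Gamma^2b^2\int_{v_1}^v\frac{dw}{\Psi(w)^2} .
$$
Since $\Psi'\ge1/2$ on $[v_1,a_1]$ and $\Psi\ge\delta_1$ on $[a_1,1-a_1]$, the integral is at most $2/\Psi(v_1)+(v-v_1)/\delta_1^2$. By \eqref{eq:lambda},
$$
G(v)\le b\,\big(\Gamma'-\Gamma(v-v_1)\big).
$$
By \eqref{eq:a2}, $G$ has a first zero $v_2<1-a_1$. On $[v_1,v_2]$ we have $0\le G\le\Gamma b<\Psi(v_1)\le\Psi$, so we may continue $\theta$ by $\cos\theta=G/\Psi$. Then $\theta(v_2)=\pi/2$, and
$$
(\Psi\cos\theta)'+\sin\theta\ge G'+1-\frac{G^2}{\Psi^2}=\lambda+\frac{\Gamma^2b^2-G^2}{\Psi^2}\ge\lambda .
$$
This is \eqref{eq:ode}, and the proof is complete.
\end{proof}

\end{document}
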